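\documentclass[preprint,amsmath,amssymb]{revtex4}

\newcommand{\lndet}{\ln\det}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Optimal local bound and strong-coupling limit of the fermion
determinant for general unidirectional fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Euclidean fermion determinant in two dimensions is proved to exceed
its locally constant field approximation for every square-integrable
magnetic field of one sign and finite range, at all values of the mass
and coupling. No symmetry or smoothness is assumed, and no better local
bound exists. The proof rests on a Golden-Thompson inequality that keeps
the exact Landau factor of a variable field. The bound is saturated at
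strong coupling. This proves, for such fields, Fry's conjecture that his
small-mass, strong-coupling limit does not require central symmetry. It
also gives the next term, which contains the entropy of the flux
distribution. For a Lipschitz field that jumps to zero at its boundary
the remainder at fixed mass is exactly of the order of the square root
of the coupling. In three and four dimensions the one-loop energy of a
straight flux tube of one sign and arbitrary cross section is shown to
be bounded above by its Heisenberg-Euler value.
\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

The determinant left behind when a charged fermion is integrated out is
known in closed form for very few background fields. The usual
substitute is the locally constant field approximation, in which the
constant-field Lagrangian~\cite{HE,Schwinger} is evaluated at the local
field strength and integrated. In Euclidean QED$_2$ with mass $m$ this
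replaces $-\lndet$ by $\int d^2x\,\cL(eB)$, where
\begin{equation}
\label{L}
\cL(b)=\frac{1}{4\pi}\int_0^\infty\frac{dt}{t^2}\,e^{-tm^2}
 (bt\coth bt-1).
\end{equation}
It is the first term of a derivative expansion~\cite{CDD}, and it has
been compared with numerical results for particular flux
tubes~\cite{Graham}. Neither approach controls its error for a general
field.

Fry~\cite{Fry03} studied the determinant for a centrally symmetric field
of range $a$ and flux $\Phi$ that is positive and twice continuously
differentiable inside its range, and that either jumps or vanishes
linearly at the edge. Taking $ma\ll1$ first and then $e\Phi\gg1$, he
found
\begin{equation}
\label{Fry}
\lndet=-\frac{e\Phi}{4\pi}\ln\frac{e\Phi}{(ma)^2}
 +O\big(e\Phi,\,(ma)^2e\Phi\ln(e\Phi)\big).
\end{equation}
As he points out, his partial-wave analysis does not control all of the
mass-dependent terms. He conjectured that the limit persists for
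noncentral, square-integrable fields. The best lower bound known to us
for a general field $B\ge0$ is also his~\cite{Fry96a}:
\begin{equation}
\label{Fry96}
\lndet\ge-\frac{1}{4\pi}\int d^2x
 \left[(m^2+eB)\ln\Big(1+\frac{eB}{m^2}\Big)-eB\right].
\end{equation}
It follows from the Golden-Thompson and Kato inequalities~\cite{CSS},
which discard the orbital effect of the field.

Several rigorous results in neighboring settings keep the orbital
effect. Loss and Thaller~\cite{LossThaller} bound the magnetic heat
kernel by the Landau value for the field $\inf B$, which is zero when
the range is finite. Gravejat, Lewin and S\'er\'e~\cite{GLS} derive the
regularized Heisenberg-Euler energy in the limit of slowly varying
fields, which after rescaling means that $m^2$ grows in proportion to
$e$. For massless fermions on a compact manifold with a smooth positive
field, the strong-coupling limit is the analytic torsion asymptotics of
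Bismut and Vasserot~\cite{BV}, where a term $\int B\ln B$ already
appears. That result has been extended to all orders~\cite{Finski} and,
on surfaces, to fields with zeros of finite order~\cite{MS}.

Throughout this paper $B\ge0$ is square-integrable, is not identically
zero, and vanishes for $|x|>a$. We take $e>0$ and $m>0$; fields $B\le0$
are covered by charge conjugation. Our main result is that, with no
further assumption,
\begin{equation}
\label{main}
\lndet>-\int d^2x\,\cL(eB(x)).
\end{equation}
We also bound the difference of the two sides from above. For $ma\le1$
and $e\to\infty$ the outcome is
\begin{equation}
\label{limit}
\lndet=-\frac{e}{4\pi}\int d^2x\,B\ln\frac{eB}{\pi m^2}
 +o(e)+O\big(|\ln ma|\big),
\end{equation}
where the first error is bounded independently of $m$, and the second
independently of $e$ and $B$. For a class of fields that contains those
of Ref.~\cite{Fry03}, $o(e)$ can be replaced by $O(\sqrt e)$.

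Section~\ref{sec:rep} expresses the determinant through Brownian loops.
Section~\ref{sec:entropy} bounds the entropy of an arbitrary density
matrix by a local functional. This is the main new step, and
Sec.~\ref{sec:bound} deduces (\ref{main}) from it. The strong-coupling
limit is taken in Sec.~\ref{sec:limit}, and Sec.~\ref{sec:higher} treats
three and four dimensions. A summary follows in Sec.~\ref{sec:summary}.
The estimates on Brownian loops are proved in the Appendix.

\section{\label{sec:rep}Loop Representation of the Determinant}

Write $x^\perp=(-x_2,x_1)$ and $P=-i\nabla$, and choose the
divergence-free potential
$A(x)=(2\pi)^{-1}\int d^2y\,B(y)(x-y)^\perp/|x-y|^2$. The two chiral
components of the Pauli operator are $H_\pm=(P-eA)^2\mp eB$. Let
$\rho_\pm(t,x)=e^{-tH_\pm}(x,x)$. We use the proper time definition of
the determinant~\cite{Schwinger,Fry03},
\begin{equation}
\label{def}
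\lndet=-\frac12\int_0^\infty\frac{dt}{t}\,e^{-tm^2}\Theta(t),\qquad
\Theta(t)=\int\Big(\rho_++\rho_--\frac{1}{2\pi t}\Big).
\end{equation}
An integral with no measure shown is over the plane, and $\|\cdot\|$ is
the norm of $L^2(\mathbb R^2)$. Constants $C$ are absolute unless we say
otherwise.

Since $|A|^2$ and $B$ belong to the Kato class, the heat kernels are
continuous and are given by the Feynman-Kac-It\^o
formula~\cite{Simon,BHL}:
\begin{equation}
\label{FK}
\rho_\pm=\frac{1}{4\pi t}\,\E\exp(-ieX\pm eY),\quad
X=\oint A(x+\xi)\cdot d\xi,\quad Y=\int_0^tds\,B(x+\xi(s)).
\end{equation}
Here $\xi$ is the Brownian bridge with generator $\nabla^2$ and
$\xi(0)=\xi(t)=0$. Its radius $\xi_*=\max|\xi|$ exceeds $y$ with
probability at most $C\exp(-y^2/Ct)$. By gauge invariance $X$ depends
only on the field in any open disk containing the loop. In particular,
\begin{equation}
\label{far}
X=Y=0\qquad\text{if }|x|>a+\xi_*.
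\end{equation}

The index theorem~\cite{Musto,Bolle} states that
\begin{equation}
\label{index}
\int(\rho_+-\rho_-)=\frac{e\Phi}{2\pi}\qquad\text{for all }t>0.
\end{equation}
A proof for our class of fields is included in the Appendix. As in
Ref.~\cite{Fry96a}, we use it to eliminate the chirality that carries
the zero modes. Put $Z=e(Y+iX)$ and $G(Z)=e^{-Z}-1+Z$. Since
$\int Y=t\Phi$,
\begin{equation}
\label{Theta}
\Theta(t)=\frac{e\Phi}{2\pi}+2\int\Big(\rho_--\frac{1}{4\pi t}\Big)
 =\frac{1}{2\pi t}\int\E\re G(Z).
\end{equation}

Freezing the field at its value at $x$ replaces $Z$ by
$Z_0=eB(x)(t+i\cA)$, where $\cA$ is the signed area of the loop.
L\'evy's formula $\E\,e^{ib\cA}=bt/\sinh bt$ gives
\begin{equation}
\label{Theta0}
\Theta_0(t)\equiv\frac{1}{2\pi t}\int\E\re G(Z_0)
 =\frac{1}{2\pi t}\int\big[etB\coth(etB)-1\big].
\end{equation}
The error of the locally constant field approximation is therefore
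\begin{equation}
\label{R}
\cR\equiv\lndet+\int\cL(eB)
 =\frac12\int_0^\infty\frac{dt}{t}\,e^{-tm^2}
 \big[\Theta_0(t)-\Theta(t)\big].
\end{equation}

It is shown in the Appendix that, for fields of either or varying sign,
\begin{equation}
\label{Zbounds}
\int\E|Z|^2\le C(et)^2\|B\|^2,\qquad
\int\E|Z-Z_0|^2\le C(et)^2\big\|\min(1,\sqrt t\,|P|)B\big\|^2 .
\end{equation}
In the right half-plane $|G'(Z)|\le|Z|$, so that
$|G(Z)-G(Z')|\le(|Z|+|Z'|)|Z-Z'|$ there. The Schwarz inequality now has
three consequences for nonnegative fields. First,
$|\Theta(t)|\le Ct\|eB\|^2$, so (\ref{def}) converges. Second, since $Z$
is linear in $B$, both $\Theta(t)$ and $\Theta_0(t)$ are continuous in
$B$ in the $L^2$ norm. Third,
\begin{equation}
\label{short}
|\Theta_0(t)-\Theta(t)|\le
 Ct\,\|eB\|\,\big\|\min(1,\sqrt t\,|P|)\,eB\big\|.
\end{equation}

\section{\label{sec:entropy}A Local Bound on the Entropy}

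\subsection{Statement}

Let $r(x)$ be real, smooth and compactly supported. Let $n(x)$ be a
smooth map of the plane into the unit sphere of a Hilbert space, whose
inner product $(\cdot,\cdot)$ is linear in its second entry. The kernel
\begin{equation}
\label{Gamma}
\Gamma(x,y)=r(x)r(y)\,(n(y),n(x))
\end{equation}
defines a positive operator with density $r^2$. The kernel is smooth and
compactly supported, so the eigenvalues decay faster than any power and
$\Tr\Gamma\ln\Gamma$ is finite.

Introduce the real vector field $\alpha=(n,-i\nabla n)$ and put
\begin{equation}
D=-i\nabla-\alpha,\qquad \tau=|D_1n|^2+|D_2n|^2,\qquad F=\curl\alpha .
\end{equation}
Differentiation gives $F=2\operatorname{Im}(D_1n,D_2n)$. With
$D_\pm=D_1\pm iD_2$ we thus have
\begin{equation}
\label{Dn}
(n,D_\pm n)=0,\qquad |D_\pm n|^2=\tau\mp F .
\end{equation}

For real $\beta$ and $-1\le\kappa\le1$ define
\begin{equation}
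M=\coth\beta-\frac1\beta,\qquad \omega=\beta\coth\beta+\kappa\beta>0 .
\end{equation}
Both are smooth at $\beta=0$. A prime denotes $\partial/\partial\beta$,
and $\langle\cdots\rangle$ denotes the average
$\frac12\int_{-1}^1d\kappa$. Elementary integrations give
\begin{equation}
\label{averages}
\langle1/\omega\rangle=1,\qquad
\langle\kappa/\omega\rangle=-M,\qquad
\langle\ln\omega\rangle=\beta M+\ln\frac{\beta}{\sinh\beta}.
\end{equation}
We also need
\begin{equation}
\label{Ij}
I_j(\beta)=\big\langle(1-\kappa^2)\,(\omega')^{j-1}\omega^{-j}
 \big\rangle,\qquad j=1,2,3.
\end{equation}

The result of this section is that, for every smooth real function
$\beta(x)$,
\begin{align}
\Tr\Gamma\ln\Gamma\ge{}&
 \int r^2\Big[\ln\Big(4\pi r^2\,\frac{\sinh\beta}{\beta}\Big)
 -\tau+M(F-\beta)\Big]\nonumber\\
 &-\int\Big[I_1|\nabla r|^2-\tfrac12I_2\,r\nabla r\cdot\nabla\beta
 +\tfrac1{12}I_3\,r^2|\nabla\beta|^2\Big].
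\label{entropy}
\end{align}

To prove it we let $\Gamma$ diffuse in momentum until it is
semiclassical, and bound the entropy produced on the way. Integrating
the Fisher information along a diffusion goes back to Stam~\cite{Stam}.
The quantum form of the entropy production formula is due to K\"onig and
Smith~\cite{KS}, and the Cram\'er-Rao inequality for this Fisher
information is discussed in Ref.~\cite{Petz}. What we add is a
position-dependent choice of test operators whose error can be computed
exactly.

\subsection{Entropy production}

For $s\ge0$ let $\Gamma_s(x,y)=\Gamma(x,y)e^{-s|x-y|^2}$. For $s>0$ this
is of the form (\ref{Gamma}) with $n(x)$ replaced by
$n(x)\otimes\phi_x$, where $\phi_x(y)=(4s/\pi)^{1/2}e^{-2s|y-x|^2}$ is a
real unit vector in $L^2(\mathbb R^2)$. The flow therefore leaves $r$,
$\alpha$ and $F$ unchanged and replaces $\tau$ by $\tau+4s$.

We work in $L^2$ of a disk containing the support of $r$ in its
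interior. There $z=x_1+ix_2$ is a bounded operator and
$d\Gamma_s/ds=-[\bar z,[z,\Gamma_s]]$ in trace norm. Let $\psi_j$ be an
orthonormal basis of eigenvectors of $\Gamma_s$, with eigenvalues
$\lambda_j$. Then for $S>0$
\begin{align}
\Tr\Gamma\ln\Gamma&=\Tr\Gamma_S\ln\Gamma_S+\int_0^Sds\,J(s),
\label{deBruijn}\\
J&=\sum_{j,k}|z_{jk}|^2(\lambda_k-\lambda_j)
 (\ln\lambda_k-\ln\lambda_j)
 =\int_0^1d\theta\sum_{j,k}
 \frac{|[z,\Gamma_s]_{jk}|^2}{\theta\lambda_j+(1-\theta)\lambda_k}.
\label{J}
\end{align}
Pairs with $\lambda_j=\lambda_k=0$ are omitted. To justify
(\ref{deBruijn}), replace $\lambda\ln\lambda$ by
$(\lambda+\delta)\ln(\lambda+\delta)-\delta\ln\delta$ with $\delta>0$.
This function vanishes at zero and is analytic near the spectrum, so its
trace can be differentiated in $s$. One obtains (\ref{deBruijn}) with
$\delta$ added to the denominators in (\ref{J}). All terms converge
monotonically as $\delta\downarrow0$.

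Let $W$ be a first-order differential operator with smooth coefficients.
An eigenvector with $\lambda_j>0$ is smooth and vanishes wherever $r$
does. Hence $W_{kj}$ is defined for every pair in (\ref{J}), by letting
either $W$ act on $\psi_j$ or $W^\dagger$ act on $\psi_k$. Apply
$|y|^2/d\ge2\re(wy)-d|w|^2$ to each term, with $w=W_{kj}$. The last sum
in (\ref{J}) is then at least
\begin{equation}
\label{CR}
2\re\Tr\Gamma_s[W,z]-\theta\,\|W\Gamma_s^{1/2}\|_{\rm HS}^2
 -(1-\theta)\|W^\dagger\Gamma_s^{1/2}\|_{\rm HS}^2,
\end{equation}
where the norms are Hilbert-Schmidt norms.

Choose $W=ifD_-+g$, with $f(x)$ real and $g(x)$ complex, so that
$[W,z]=2f$. The two norms in (\ref{CR}) are found by applying $W$ and
$W^\dagger$ to the vector-valued function $rn\otimes\phi_x$. Writing
$\partial_-=\partial_1-i\partial_2$ and using (\ref{Dn}),
\begin{align}
\|W\Gamma_s^{1/2}\|_{\rm HS}^2
 &=\int\big[f^2r^2(\tau+4s+F)+|f\partial_-r+gr|^2\big],\nonumber\\
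\|W^\dagger\Gamma_s^{1/2}\|_{\rm HS}^2
 &=\int\big[f^2r^2(\tau+4s-F)+|\partial_-(fr)-gr|^2\big].
\end{align}
Now take
\begin{equation}
g=(1-\theta)\,\partial_-f
 +(1-2\theta)\,f\,\frac{r\,\partial_-r}{r^2+\delta}
\end{equation}
and let $\delta\downarrow0$. Since $\nabla r=0$ almost everywhere on the
set $r=0$, the two expressions inside the moduli tend boundedly and
almost everywhere to $1-\theta$ and $\theta$ times
$2f\partial_-r+r\partial_-f$. Setting $\kappa=2\theta-1$ we obtain
\begin{equation}
\label{Jbound}
J(s)\ge\int\Big\langle r^2\big[4f-f^2(\tau+4s+\kappa F)\big]
 -\frac{1-\kappa^2}{4}\,|2f\nabla r+r\nabla f|^2\Big\rangle .
\end{equation}
The function $f$ may depend on $\kappa$ and $s$.

\subsection{Integration along the flow}

Put $f=2/(\omega+4s)$, with $\omega$ evaluated at $\beta(x)$. As
$S\to\infty$, uniformly in $\kappa$ and on the support of $r$,
\begin{align}
\int_0^Sds\,\big[4f-f^2(\tau+4s+\kappa F)\big]
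 &=\ln\frac{4S}{\omega}+1-\frac{\tau+\kappa F}{\omega}+o(1),
\label{int1}\\
\int_0^Sds\,|2f\nabla r+r\nabla f|^2
 &=\frac{4|\nabla r|^2}{\omega}
 -\frac{2r\nabla r\cdot\nabla\omega}{\omega^2}
 +\frac{r^2|\nabla\omega|^2}{3\omega^3}+o(1).
\label{int2}
\end{align}

At the end of the flow the ordinary Golden-Thompson inequality is
enough. Let $h=P^2/4S+V$ on $L^2(\mathbb R^2)$, where
$e^{-V}=(\pi/S)(r^2+\delta e^{-|x|^2})$. That inequality gives
$\Tr e^{-h}\le(S/\pi)\int e^{-V}=\Tr\Gamma_S+\pi\delta$. The Gibbs
variational principle gives
$\Tr\Gamma_S\ln\Gamma_S+\Tr\Gamma_Sh\ge\Tr\Gamma_S-\Tr e^{-h}$. Using
$\Tr\Gamma_SP^2=\Tr\Gamma P^2+4S\int r^2$ and letting
$\delta\downarrow0$,
\begin{equation}
\label{end}
\Tr\Gamma_S\ln\Gamma_S\ge\int r^2\Big[\ln\frac{\pi r^2}{S}-1\Big]
 -\frac{\Tr\Gamma P^2}{4S}.
\end{equation}
Insert (\ref{Jbound})--(\ref{end}) in (\ref{deBruijn}). The terms in
$\ln S$ cancel. Letting $S\to\infty$ and using (\ref{averages}) and
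(\ref{Ij}) proves (\ref{entropy}).

\section{\label{sec:bound}Lower Bound on $\lndet$}

\subsection{Localization}

We now show that $\Theta\le\Theta_0$. By the continuity established in
Sec.~\ref{sec:rep} we may assume that $B$ is smooth. Replacing $B(x)$ by
$etB(\sqrt t\,x)$, we may also set $e=t=1$. Write $H=H_-$ and
$\rho(x)=\rho_-(1,x)$.

For a constant field $\beta$ the density $\rho$ would equal
\begin{equation}
\label{K}
K(\beta)=\frac{\beta e^{-\beta}}{4\pi\sinh\beta}
 =\frac{\beta\coth\beta-\beta}{4\pi}.
\end{equation}
This function is decreasing and strictly convex, since
\begin{equation}
\label{Kder}
K'=-\ell K,\qquad \ell\equiv1+M>0,\qquad
K''=\frac{\beta M}{2\pi\sinh^2\beta}>0 .
\end{equation}

The operator $e^{-H/2}$ maps $L^2$ into every Sobolev space, so
$\Psi(x)=e^{-H/2}(x,\cdot)$ is a smooth $L^2$-valued function, and
$e^{-H}(x,y)=(\Psi(y),\Psi(x))$. The vector $\Psi(x)$ never vanishes.
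Otherwise every function in the range of $e^{-H/2}$ would vanish at $x$,
although this range is dense in the Sobolev space of order two. Thus
$\rho>0$ and we may write $\Psi=\sqrt\rho\,n$.

Because $B\ge0$, Eq.~(\ref{FK}) gives $\rho\le1/4\pi=K(0)$. By
(\ref{far}), $\rho$ approaches $K(0)$ at a Gaussian rate at infinity.
The equation
\begin{equation}
\label{beta}
\rho(x)=K(\beta(x))
\end{equation}
therefore defines a smooth, bounded function $\beta\ge0$. This is the
function that we use in (\ref{entropy}). Tying $\beta$ to the density
rather than to $B$ is what keeps derivatives of the field out of the
result.

Let $0\le\chi\le1$ be smooth with compact support. Then
$\Gamma=\chi e^{-H}\chi$ has the form (\ref{Gamma}) with
$r=\chi\sqrt\rho$. The Araki-Lieb-Thirring inequality~\cite{LT,Araki}
says that $\Tr(UVU)^p\le\Tr U^pV^pU^p$ for positive operators and
$p\ge1$. Here it reads $\Tr\Gamma^p\le\int\chi^{2p}\rho_-(p,x)$, with
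equality at $p=1$. Comparing right derivatives at $p=1$ gives
\begin{equation}
\label{ALT}
\Tr\Gamma\ln\Gamma\le\int\big[r^2\ln\chi^2-\chi^2(\Psi,H\Psi)\big].
\end{equation}
Put $v=\alpha-A$, so that $F=B+\curl v$. Since
$(P-A)\Psi=\sqrt\rho\,Dn+(v\sqrt\rho-i\nabla\sqrt\rho)\,n$,
\begin{equation}
(\Psi,H\Psi)=|(P-A)\Psi|^2-\tfrac12\nabla^2\rho+B\rho
 =\rho\,(\tau+|v|^2+B)-\sqrt\rho\,\nabla^2\sqrt\rho .
\end{equation}
An integration by parts turns (\ref{ALT}) into
\begin{equation}
\label{upper}
\Tr\Gamma\ln\Gamma\le\int\Big[r^2\big(\ln\chi^2-\tau-|v|^2-B\big)
 -|\nabla r|^2+\rho|\nabla\chi|^2\Big].
\end{equation}

Compare this with (\ref{entropy}). By (\ref{beta}) the logarithm in
(\ref{entropy}) equals $\ln\chi^2-\beta$, so both $\ln\chi^2$ and $\tau$
cancel. The terms containing $v$ are treated in the manner of
Ref.~\cite{LossThaller}, by integrating by parts and completing the
square:
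\begin{equation}
\int r^2\big(|v|^2+M\curl v\big)\ge
 -\int\big|M\nabla r+\tfrac12M'r\nabla\beta\big|^2 .
\end{equation}
We are left with
\begin{equation}
\label{key}
\int\big[r^2\ell\,(B-\beta)+\mathcal G\big]\le\int\rho|\nabla\chi|^2,
\end{equation}
where
\begin{equation}
\label{G}
\mathcal G=(1-M^2-I_1)|\nabla r|^2
 +\big(\tfrac12I_2-MM'\big)\,r\nabla r\cdot\nabla\beta
 -\big(\tfrac14M'^2+\tfrac1{12}I_3\big)\,r^2|\nabla\beta|^2 .
\end{equation}

\subsection{Sign of the gradient terms}

Let
\begin{equation}
u=\frac M\beta=\sum_{j=1}^\infty\frac{2}{\beta^2+j^2\pi^2}.
\end{equation}
For $\beta\ge0$ the series shows that $0<u\le\frac13$ and $u'\le0$. It
follows that $\ell\ge1$ and $M'=u+\beta u'\le u$. Also
$M'=\beta^{-2}-\sinh^{-2}\beta>0$.

Division of $1-\kappa^2$ by $\coth\beta+\kappa$, together with
$\langle1/\omega\rangle=1$, gives
\begin{equation}
\label{I1}
I_1=1-\coth^2\beta+\frac{\coth\beta}{\beta}=M'+u=1-M^2-u .
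\end{equation}
Hence $I_2=-I_1'=2MM'+u'$, and the first two coefficients in (\ref{G})
are $u$ and $u'/2$. To estimate $I_3$, note that
\begin{equation}
\frac{\omega'}{\omega}
 =\frac1\beta-\frac{\coth^2\beta-1}{\coth\beta+\kappa}
\end{equation}
lies strictly between $-1-M$ and $1-M$ for $|\kappa|<1$. (At $\beta=0$
it equals $\kappa$.) Therefore
\begin{equation}
\label{I3}
I_3<\ell^2I_1\le2\ell^2u .
\end{equation}

By (\ref{Kder}) and (\ref{beta}),
$\nabla r=-\frac12\ell r\nabla\beta+\sqrt\rho\,\nabla\chi$. The part of
$\mathcal G$ that does not contain $\nabla\chi$ is thus
$c(\beta)r^2|\nabla\beta|^2$, where
\begin{equation}
\label{c}
4c=\ell^2u-\ell u'-M'^2-\tfrac13I_3
 >\ell^2u-\tfrac13u-\tfrac23\ell^2u\ge0 .
\end{equation}
Since $\beta$ is bounded, $c(\beta(x))$ has a positive lower bound and
all coefficients in (\ref{G}) are bounded. The cross terms can then be
absorbed:
\begin{equation}
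\label{absorb}
\mathcal G\ge\tfrac12c(\beta)\,r^2|\nabla\beta|^2-C_B|\nabla\chi|^2,
\end{equation}
with a constant $C_B$ that depends on the field but not on $\chi$.

\subsection{Removal of the cutoff}

Let
\begin{equation}
N=K(B)-K(\beta)-K'(\beta)(B-\beta)=\int_\beta^Bdy\,(B-y)K''(y)\ge0 .
\end{equation}
Then $\rho\,\ell(B-\beta)=\rho-K(B)+N$, and $\rho-K(B)$ is integrable.
Choose $\chi=\chi_0(\ln|x|/\ln R)$, where $\chi_0$ decreases smoothly
from $1$ on $(-\infty,1]$ to $0$ on $[2,\infty)$. As $R\to\infty$,
$\chi$ increases to $1$ and $\int|\nabla\chi|^2=O(1/\ln R)$. Equations
(\ref{key}) and (\ref{absorb}) give
\begin{equation}
\label{gain}
\int\big[K(B)-\rho\big]\ge
 \int\big[N+\tfrac12c(\beta)K(\beta)|\nabla\beta|^2\big]\ge0 .
\end{equation}
With $e$ and $t$ restored, this is the Golden-Thompson inequality with
the exact Landau factor,
\begin{equation}
\label{GT}
\int d^2x\left[e^{-tH_-}(x,x)
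 -\frac{eB(x)\exp(-etB(x))}{4\pi\sinh(etB(x))}\right]\le0 .
\end{equation}

The left-hand side of (\ref{gain}) is $(\Theta_0-\Theta)/2$, by
(\ref{Theta}) and (\ref{Theta0}). The middle expression can be bounded
in terms of $B$ alone. Put $\tilde B=\min(B,1)$ and
$\tilde\beta=\min(\beta,1)$. Both $K''$ and $cK$ have positive minima on
$[0,1]$, so that expression is at least an absolute positive constant
times
\begin{equation}
\int\big[(\tilde B-\tilde\beta)^2+|\nabla\tilde\beta|^2\big]
 \ge\Big(\tilde B,\frac{P^2}{1+P^2}\tilde B\Big).
\end{equation}
The last step is minimization over $\tilde\beta$ in momentum space.
Undoing the scaling, we find an absolute constant $c_0>0$ such that
\begin{equation}
\label{heat}
\Theta_0(t)-\Theta(t)\ge c_0\,t\,
 \Big(B_t,\frac{tP^2}{1+tP^2}B_t\Big),\qquad B_t=\min(eB,1/t).
\end{equation}
Both sides are continuous in the $L^2$ norm, so mollification extends
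(\ref{GT}) and (\ref{heat}) to all of our fields. The right-hand side of
(\ref{heat}) is strictly positive. By (\ref{R}), $\cR>0$, which is the
bound (\ref{main}).

Dropping the factor $etB/\sinh(etB)\le1$ from (\ref{GT}) leads back to
(\ref{Fry96}). That bound has the weak-field density $(eB)^2/8\pi m^2$,
whereas $\cL(eB)\sim(eB)^2/12\pi m^2$. At strong field the constant $1$
in its bracket $\ln(eB/m^2)-1$ is replaced by $\ln\pi$. We show next
that the new constants cannot be improved.

\section{\label{sec:limit}Strong-Coupling Limit of $\lndet$}

\subsection{The remainder at arbitrary mass}

The estimate (\ref{short}) is useful at short proper times. For long
times use $y\coth y-1\le y$, which gives $\Theta_0\le e\Phi/2\pi$. By
(\ref{Theta}) and (\ref{far}),
\begin{equation}
\label{long}
\Theta_0-\Theta\le\frac{1}{2\pi t}\int\E\re\big(1-e^{-Z}\big)
 \le\frac1t\,\E(a+\xi_*)^2\le C\Big(1+\frac{a^2}{t}\Big).
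\end{equation}
The right-hand side does not depend on the coupling. Split (\ref{R}) at
$t=a^2$ and use $\int_y^\infty dt\,e^{-t}/t\le\ln(1+1/y)$. For all $e$
and $m$,
\begin{equation}
\label{twosided}
0<\cR\le\cR_1(e)+C\ln\Big(1+\frac{1}{(ma)^2}\Big),\qquad
\cR_1(e)=\frac12\int_0^{a^2}\frac{dt}{t}\,(\Theta_0-\Theta).
\end{equation}
Here $\cR_1$ is independent of the mass. For any $U>0$, use
(\ref{short}) for $t<U/e$ and (\ref{long}) for $U/e<t<a^2$ to get
\begin{equation}
\frac{\cR_1(e)}{e}\le
 CU\|B\|\,\big\|\min(1,\sqrt{U/e}\,|P|)B\big\|+\frac{Ca^2}{U}.
\end{equation}
The first term vanishes as $e\to\infty$ by dominated convergence. Since
$U$ is arbitrary,
\begin{equation}
\label{oe}
\cR_1(e)=o(e).
\end{equation}

More can be said about fields that we will call regular. Let $\Omega$ be
a bounded open set with Lipschitz boundary, and let $d(x)$ be the
distance from $x$ to that boundary. A regular field vanishes outside
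$\Omega$, is Lipschitz in $\Omega$, and obeys $B\ge\epsilon d$ there for
some $\epsilon>0$. Both kinds of fields for which (\ref{Fry}) was
derived are regular. We show in the Appendix that
\begin{equation}
\label{regular}
\Theta_0-\Theta\le C_B\,t^{-1/2}\min(1,et),\qquad t\le a^2 ,
\end{equation}
where $C_B$ denotes constants that depend only on the field. Integration
gives
\begin{equation}
\label{sqrt}
\cR_1(e)\le C_B\sqrt e .
\end{equation}

This order is attained when the regular field jumps, that is, when
$\inf_\Omega B>0$. For $t\le1/(e\sup B)$ we have $B_t=eB$ in
(\ref{heat}). If $k_t(x-y)$ is the positive kernel of $(1+tP^2)^{-1}$,
then
\begin{equation}
\label{Yukawa}
\Big(B,\frac{tP^2}{1+tP^2}B\Big)
 =\frac12\int d^2x\,d^2y\,k_t(x-y)\,[B(x)-B(y)]^2 .
\end{equation}
For $|x-y|\le\sqrt t$ the kernel is at least $1/Ct$. For small $t$ the
set of such pairs with $x\in\Omega$ and $y\notin\Omega$ has measure at
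least $t^{3/2}/C_B$, so (\ref{Yukawa}) is at least $\sqrt t/C_B$.
Inserting this in (\ref{heat}) and (\ref{R}) gives, for large $e$,
\begin{equation}
\label{sqrtlower}
\cR\ge\sqrt e/C_B\qquad\text{whenever }m^2\le e\sup B .
\end{equation}

These estimates also show that (\ref{main}) is the best local bound.
Take $eB=b$ on a disk of radius $R$ and zero outside, with $b$ and $m$
fixed. Rescaling to the unit disk multiplies $e$ and $m^2$ by $R^2$, so
$\cR=O(R)$ by (\ref{twosided}) and (\ref{sqrt}). Hence
$\lndet/\pi R^2\to-\cL(b)$. No function that vanishes at zero and is
smaller than $\cL$ at even one value of $b$ can replace $\cL$ in
(\ref{main}).

\subsection{Small mass}

Binet's integral for the gamma function evaluates (\ref{L}) as
\begin{equation}
\cL(b)=\frac{b}{4\pi}\ln\frac{b}{\pi m^2}
 +\frac{b}{2\pi}\,q\Big(\frac{m^2}{2b}\Big),\qquad
q(y)=\ln\Gamma(1+y)-y\ln y+y .
\end{equation}
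The logarithmic derivative of $\Gamma(1+y)$ lies between $\ln y$ and
$\ln(1+y)$. Thus $0<dq/dy<\ln(1+1/y)$ and $0<q(y)\le y[1+\ln(1+1/y)]$.
Define
\begin{equation}
\sigma=\int\frac B\Phi\ln\frac{\pi a^2B}{\Phi}\ge0,
\end{equation}
the entropy of the flux distribution relative to the uniform one on the
disk $|x|\le a$. We arrive at the exact formula
\begin{equation}
\label{final}
\lndet=-\frac{e\Phi}{4\pi}
 \left[\ln\frac{e\Phi}{(ma)^2}-2\ln\pi+\sigma\right]-Q+\cR ,
\end{equation}
where $Q$ is the integral of the term containing $q$. Jensen's
inequality on the disk gives
\begin{equation}
\label{Q}
0<Q\le\frac{(ma)^2}{4}
 \left[1+\ln\Big(1+\frac{2e\Phi}{\pi(ma)^2}\Big)\right].
\end{equation}
For $ma\le1$ this is $O(\ln e)$ uniformly in $m$. Equations
(\ref{twosided}), (\ref{oe}), (\ref{final}) and (\ref{Q}) prove
(\ref{limit}), and (\ref{sqrt}) gives its sharper form for regular
fields.

We can now compare with (\ref{Fry}). The ratio of $\lndet$ to the
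leading term of (\ref{Fry}) tends to one as $e\to\infty$, uniformly in
$0<ma\le1$. That term therefore needs neither central symmetry, nor
smoothness, nor a particular order of limits. The term of order
$(ma)^2e\Phi\ln(e\Phi)$, left open in Ref.~\cite{Fry03}, is absent. The
term of order $e\Phi$ is given by (\ref{final}) whenever
$|\ln ma|=o(e)$, and it is not determined by the flux and range alone.
For example, $\sigma=0$ for a uniform field on the disk, while
$\sigma=\ln2-\frac12$ for $B\propto1-|x|^2/a^2$.

If $m\to0$ at fixed coupling, (\ref{twosided}) leaves room in $\cR$ for
a multiple of $|\ln ma|$ whose coefficient is nonnegative and bounded by
an absolute constant. We do not determine that coefficient. A mass
logarithm depending on the fractional part of $e\Phi/2\pi$ was
encountered in Sec.~IV of Ref.~\cite{Fry03}.

\section{\label{sec:higher}Three and Four Dimensions}

The bound (\ref{heat}) holds at each proper time, so it carries over to
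a field $B(x_1,x_2)$ in higher dimensions. Each additional direction, of
length $L_j$, multiplies the heat trace by $L_j(4\pi t)^{-1/2}$.

For a two-component fermion in three dimensions, with the
parity-conserving proper time definition of the determinant,
\begin{align}
\lndet{}_{\rm QED_3}
 &=-\frac{L_3}{4\sqrt\pi}\int_0^\infty\frac{dt}{t^{3/2}}\,
 e^{-tm^2}\Theta(t)\nonumber\\
 &>-\frac{L_3}{8\pi^{3/2}}\int d^2x\int_0^\infty\frac{dt}{t^{5/2}}\,
 e^{-tm^2}\big[etB\coth(etB)-1\big].
\label{three}
\end{align}
Dropping $e^{-tm^2}$ and integrating the series for $u$ term by term
gives, for every mass,
\begin{equation}
\lndet{}_{\rm QED_3}>
 -\frac{\zeta(3/2)}{4\sqrt2\,\pi^2}\,L_3\int(eB)^{3/2}.
\end{equation}
The constant is the one for a massless fermion in a uniform field. It
replaces the larger constant $1/6\pi$ of Ref.~\cite{Fry96b}.

In four dimensions, with the charge renormalized at zero momentum,
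\begin{align}
\lndet{}_{\rm QED_4}
 &=\frac{L_3L_4}{4\pi}\int_0^\infty\frac{dt}{t^2}\,e^{-tm^2}
 \Big[\frac{t\|eB\|^2}{6\pi}-\Theta(t)\Big]\nonumber\\
 &\ge\frac{L_3L_4}{8\pi^2}\int d^2x\int_0^\infty\frac{dt}{t^3}\,
 e^{-tm^2}\Big[1+\frac{(etB)^2}{3}-etB\coth(etB)\Big].
\label{four}
\end{align}
Both integrands are nonnegative, so both sides are well defined,
although they may be infinite for sufficiently rough fields. The last
line is the integrated Heisenberg-Euler Lagrangian.

The one-loop energy is $-\lndet$ per unit Euclidean time. Equations
(\ref{three}) and (\ref{four}) thus say that the locally constant field
approximation never underestimates the energy of a straight flux tube of
one sign, whatever its width and cross section.

\section{\label{sec:summary}Summary}

For every square-integrable magnetic field of one sign and finite range,
the heat trace of the Pauli operator is bounded by its locally constant
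field value. This gives the optimal local lower bound (\ref{main}) on
the QED$_2$ determinant, and corresponding bounds in three and four
dimensions. The difference between $\lndet$ and its lower bound is
$o(e)$ uniformly in the mass, apart from a mass logarithm that does not
grow with the coupling. The small-mass, strong-coupling limit follows
for noncentral fields, together with its next term. For regular fields
with a jump the difference at fixed mass is exactly of order $\sqrt e$.

Fields that change sign are not covered. For them the function $\beta$
in (\ref{beta}) can be negative, and the argument leading to (\ref{c})
no longer applies. Whether (\ref{main}) remains true in that case is
left open.

\appendix*
\section{}

We prove (\ref{Zbounds}), (\ref{index}) and (\ref{regular}) in turn.

\emph{Proof of (\ref{Zbounds}).} Suppose first that $B$ is smooth. The
maps $B\mapsto X$ and $B\mapsto Y$ are Fourier multipliers. By
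rotational invariance it is enough to consider the wave $e^{ikx_1}$, for
which the multipliers are
\begin{equation}
X_k=\oint\frac{e^{ik\xi_1}-1}{ik}\,d\xi_2,\qquad
Y_k=\int_0^tds\,e^{ik\xi_1(s)} .
\end{equation}
The area is $\cA=\oint\xi_1d\xi_2$. The two components of $\xi$ are
independent bridges, so
$\E|\oint g(\xi_1)d\xi_2|^2\le2\int_0^tds\,\E|g(\xi_1(s))|^2$. Use
\begin{equation}
\Big|\frac{e^{iky}-1}{ik}-y\Big|\le\min(2|y|,|k|y^2),\qquad
|e^{iky}-1|\le\min(2,|ky|)
\end{equation}
to obtain
\begin{equation}
\E|X_k-\cA|^2+\E|Y_k-t|^2\le Ct^2\min(1,tk^2).
\end{equation}
Plancherel's theorem gives the second bound in (\ref{Zbounds}). The
first follows from it and $\E\cA^2=t^2/3$.

For a general field let $B^{(j)}$ be mollifications of $B$. They
converge in $L^2$ and $L^{4/3}$, so their potentials converge in $L^4$
by the Hardy-Littlewood-Sobolev inequality. In terms of a standard
Brownian motion $w$,
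\begin{equation}
\label{bridge}
d\xi=\sqrt2\,dw-\frac{\xi\,ds}{t-s}.
\end{equation}
The It\^o isometry and H\"older's inequality then show that
$X^{(j)}\to X$ and $Y^{(j)}\to Y$ in probability at each $x$. Fatou's
lemma completes the proof.

\emph{Proof of (\ref{index}).} Again begin with smooth $B$. Let
$\Pi=P-eA$ and $\Pi_\pm=\Pi_1\pm i\Pi_2$, so that
$H_\pm=\Pi_\mp\Pi_\pm$. With $T=\Pi_+e^{-tH_+}=e^{-tH_-}\Pi_+$,
\begin{equation}
\partial_t(\rho_+-\rho_-)=-[\Pi_-,T](x,x)=i\partial_-\big(T(x,x)\big).
\end{equation}
For large $|x|$ the potential can be gauged away in the disk of radius
$|x|-a$ about $x$. By the Feynman-Kac-It\^o formula the heat kernel near
$(x,x)$ then differs from the free one by a Gaussian in $|x|$, uniformly
for bounded $t$. The difference solves the free heat equation there, so
its gradient is equally small. Since $T(x,x)=0$ in zero field, $T(x,x)$
has Gaussian decay. Hence $\int(\rho_+-\rho_-)$ is independent of $t$.
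Its value follows by letting $t\to0$ in
\begin{equation}
\label{sinh}
\rho_+-\rho_-=\frac{1}{2\pi t}\,\E\big[\exp(-ieX)\sinh eY\big].
\end{equation}
For a general field use the mollifications above. They are bounded in
$L^2$, so Khasminskii's lemma~\cite{Simon,BHL} bounds
$\E\exp(2eY^{(j)})$ uniformly in $j$ and $x$. Together with (\ref{far}),
this permits passage to the limit in the integral of (\ref{sinh}).

\emph{Proof of (\ref{regular}).} We need one pointwise estimate. Let $b$
be a compactly supported field with $|b(x+y)|\le\Lambda|y|^\nu$ for all
$y$, where $x$ is fixed and $\nu=0$ or $1$. Then its loop variables at
$x$ satisfy
\begin{equation}
\label{point}
\big(\E|Y+iX|^2\big)^{1/2}\le C\Lambda\,t^{1+\nu/2}.
\end{equation}
For $Y$ this follows from $|Y|\le\Lambda t\xi_*^\nu$. For $X$, put
$y_j=2^j\sqrt t$ and divide the loops according to the smallest $j\ge0$
with $\xi_*<y_j$. On the $j$th set, $b$ may be replaced by its
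restriction to the disk of radius $y_j$ about $x$, whose divergence-free
potential is bounded by $\Lambda y_j^{\nu+1}$. By (\ref{bridge}) and the
Burkholder inequality, the loop integral of that potential has fourth
moment at most $C(\Lambda y_j^{\nu+1}\sqrt t)^4$. The $j$th set has
probability at most $C\exp(-4^j/C)$. The Schwarz inequality and a sum
over $j$ give (\ref{point}).

Now let $B$ be regular, with Lipschitz constant at most $\Lambda>0$ in
$\Omega$, and let $t\le a^2$. Since $\int\re(Z-Z_0)=0$,
\begin{equation}
\label{diff}
2\pi t\,(\Theta_0-\Theta)\le\int\E\big|e^{-Z}-e^{-Z_0}\big| .
\end{equation}
The set $d(x)<y$ has area at most $C_B(y+y^2)$. Put
$\eta=\min(1,\epsilon/2\Lambda)$ and distinguish two kinds of loops.

Suppose $\xi_*<\eta d(x)$. If $x\notin\Omega$, then $Z=Z_0=0$. If
$x\in\Omega$, the field along the loop is at least $\epsilon d(x)/2$, so
\begin{equation}
\big|e^{-Z}-e^{-Z_0}\big|\le\exp(-et\epsilon d/2)\,|Z-Z_0| .
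\end{equation}
Apply (\ref{point}) with $\nu=1$ to the restriction of $B-B(x)$ to the
disk of radius $d(x)$ about $x$. These loops contribute to the
right-hand side of (\ref{diff}) at most
\begin{equation}
\label{first}
C_B\,e\,t^{3/2}\int_\Omega\exp(-et\epsilon d/2)
 \le C_B\sqrt t\,\min(1,et).
\end{equation}

Suppose $\xi_*\ge\eta d(x)$. Use
$|e^{-Z}-e^{-Z_0}|\le\min(2,|Z|+|Z_0|)$, the bound (\ref{point}) with
$\nu=0$, and the Schwarz inequality. These loops contribute at most
\begin{equation}
\label{second}
C_B\min(1,et)\int\exp(-\eta^2d^2/Ct)\le C_B\sqrt t\,\min(1,et).
\end{equation}
Equations (\ref{diff}), (\ref{first}) and (\ref{second}) give
(\ref{regular}).

\end{document}
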